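# 2D magnetic Schrödinger operator: sharp spectral asymptotics below $C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study local spectral asymptotics for the two-dimensional Schrödinger and Schrödinger–Pauli operators with a strong constant magnetic field and a potential $V$ without critical points. Ivrii obtained the remainder estimate $O(\mu^{-1}h^{-1}+1)$ of the smooth theory for potentials slightly better than $C^2$. We prove it for $V\in C^l$ with $l>(1+\sqrt5)/2$ and every strength of the field, and with $l>3/2$ when $\mu\ge h^{-1}$. For strong fields the Landau levels in the principal part are replaced by the eigenvalues of an explicit one-dimensional oscillator. For this principal part neither exponent can be lowered. The estimates concern the operator itself rather than its framing approximations.

## 1. Introduction

### 1.1. Preliminary

Let $h>0$ be small, let $\mu\ge1$, and put
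$$A_0=P_1^2+P_2^2-\mu h,\qquad P_1=hD_1,\quad P_2=hD_2-\mu x_1.\tag{1.1}$$
For $\mu h\lesssim1$ the constant $\mu h$ can be absorbed into the potential, so $A_0+V$ is the magnetic Schrödinger operator. For larger $\mu$ it is the Schrödinger–Pauli operator. We assume that $1<l<2$, that $V$ is real, and that
$$|V(0)|+\|\nabla V\|_{C^{l-1}(\mathbb R^2)}\le c,\qquad \partial_1V\ge c^{-1}.\tag{1.2}$$
Near a non-critical point every $C^l$ function coincides, after a rotation, with such a potential. So locally (1.2) is the usual condition $\nabla V\neq0$.

Let $A$ be any self-adjoint operator in $L^2(\Omega)$, $\Omega\supset B(0,1)$, such that
$$A\ge-c,\qquad Au=(A_0+V)u\quad\text{for }u\in C_0^\infty(B(0,1)).\tag{1.3}$$
Let $e(x,y,0)$ be the kernel of $\mathbf 1_{(-\infty,0]}(A)$. Fix real functions $\psi\in C_0^\infty(B(0,\frac12))$ and $\tilde\psi\in C_0^\infty(B(0,1))$, with $\tilde\psi=1$ near $\operatorname{supp}\psi$.

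To define the principal part, take a real radial $\Phi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and set
$$\hbar=h/\mu,\qquad V_\varepsilon=\Phi(\varepsilon D)V,\qquad \bar\varepsilon=(\hbar/|\log\hbar|)^{1/l}.\tag{1.4}$$
For $y\in\mathbb R^2$ consider the operator in $L^2(\mathbb R)$
$$\mathcal A(y)=\mu^2(Z_1^2+Z_2^2)-\mu h+V_{\bar\varepsilon}(y+Z),\qquad Z=(z,\hbar D_z).\tag{1.5}$$
Functions of $Z$ are Weyl quantized. Let $\lambda_n(y)$ and $u_n(y)$, $n\geq 0$, be its eigenvalues and orthonormal eigenfunctions, and let $\psi_n(y)=\tilde\psi(y)\langle\psi(y+Z)u_n,u_n\rangle$. Put
$$\mathcal N=\frac{\mu}{2\pi h}\sum_{n\ge0}\int_{\{\lambda_n(y)<0\}}\psi_n(y)\,dy,\qquad \mathsf R=\Bigl|\int e(x,x,0)\psi(x)\,dx-\mathcal N\Bigr|.\tag{1.6}$$
Replacing $\lambda_n$ by $2n\mu h+V$ and $\psi_n$ by $\psi$ gives the magnetic Weyl expression $\mathcal N^{\rm MW}$.

With $\varphi=(1+\sqrt5)/2$, let
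$$l(\beta)=\begin{cases}\varphi,&\varphi^{-3}\le\beta\le\varphi^{-1},\\ (2+\beta)/(1+\beta),&\varphi^{-1}\le\beta\le1,\\ 3/2,&\beta\ge1.\end{cases}\tag{1.7}$$
We prove the following.

(i) If $\mu\ge h^{-\beta}$ and $l>l(\beta)$, then $\mathsf R=O(\mu^{-1}h^{-1}+1)$ (Theorem 5.1).

(ii) If $\mu\le h^{-\varphi^{-3}}$ and $l>\varphi$, the same estimate holds with $\mathcal N^{\rm MW}$ in place of $\mathcal N$ (Theorem 3.3). Here we only transfer a theorem of Ivrii to the operator $A$ itself. Thus $l>\varphi$ suffices for all $\mu$.

(iii) If $\mu=h^{-\beta}$, $\beta\ge\varphi^{-1}$ and $l<l(\beta)$, the estimate in (i) fails by a power of $h$ (Theorem 5.3).

**Remark 1.1.** Unlike [1], we treat only the Euclidean metric and a constant field. The optimality in (iii) refers to the principal part (1.6), and the endpoint $l=l(\beta)$ is left open.

### 1.2. Earlier results: survey

For smooth coefficients the estimate $O(\mu^{-1}h^{-1}+1)$ is proved in [2, Chapter 13]. Irregular coefficients are treated in [1, Theorems 2.9, 5.4, 5.7], following the mollification method of [4]; the constant-field statements are collected in [3]. For strong fields the potential in the principal part is there averaged over cyclotron circles. For $V\in C^l$ the remainder contains the extra term
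$$(1+\mu h)h^{-2}\varepsilon^l,\qquad\varepsilon=\min\bigl(\mu h|\log h|,(\hbar|\log\hbar|)^{1/2}\bigr).$$
If $l<2$, this exceeds the sharp order for all $\mu\ge h^{-(l-1)/(l+1)}$. We know of no later improvement. Mikkelsen [5] treats localized traces of the non-mollified operator, with remainder $O(\mu h^{1-d})$, for $d\ge3$ and potentials slightly better than $C^5$.

Several of our tools are borrowed.

- Guiding centre variables and operator-valued symbols are classical [2, 6].
- Complex translation comes from the theory of Stark resonances [7, 8].
- Lemma 2.1 belongs to the family of estimates in [9].
- Lemma 2.2 is a trace version of Mourre's differential inequality [10], with scale-dependent regularization as in [11].
- Proposition 4.1(iii) is modelled on velocity averaging [12].

### 1.3. Heuristics

The effect of mollification is estimated in [1] by its size, and this forces $l=2$. We compute the effect instead, scale by scale.

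The position is the sum of the guiding centre $Q$ and the cyclotron radius $Z$. Formula (1.6) results from letting the components of $Q$ commute. For a linear potential this changes nothing, even to first order in a perturbation. So the error is essentially quadratic in the deviation of $V$ from a linear function.

The worst pair consists of a component of wavelength $\mu^{-1}$, which bends the drift line, and one of wavelength $h$, which scatters backwards. Together they contribute $h^{-3}\mu^{-l}h^l$, and this saturates when $\mu^{-l}=h$. At that point the contribution is $O(\mu^{-1}h^{-1})$ exactly when $l\ge1+1/l$.

### 1.4. Plan of the paper

Section 2 introduces a calculus joining the commutative and the true problem, and proves resolvent estimates in it. Section 3 reduces $A$ to a model operator and deals with weak fields. Section 4 compares the two ends of the calculus. Section 5 contains the main theorems.

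## 2. Symbols and resolvents

### 2.1. Interpolating calculus

Put
$$r=\max(\mu^{-1},\hbar^{1/2}),\qquad h_*=\hbar/r=\min(h,\hbar^{1/2}),\qquad\omega=\hbar/r^2=\min(\mu h,1).\tag{2.1}$$
In $L^2(\mathbb R^2)$ let $Z=\mu^{-1}(-P_2,P_1)$ and $Q=x-Z$. Then $A_0=\mu^2|Z|^2-\mu h$ and, with $s=1$,
$$[Z_1,Z_2]=i\hbar,\qquad[Q_1,Q_2]=-is\hbar,\qquad[Q_j,Z_k]=0.\tag{2.2}$$

For every $s\in[0,1]$ we Weyl quantize symbols $f(y,z)$ on $\mathbb R^2\times\mathbb R^2$ by $y\mapsto Q$, $z\mapsto Z$, subject to (2.2). For $s=0$, $Q=y$ is a parameter. We identify operators with their symbols, so products and operator norms depend on $s$. All estimates are uniform in $s$.

We write $x=Q+Z$, so that $g(x)$ has symbol $g(y+z)$, and $\partial=\partial_y$. Operators depending only on $Z$ are called *fibre operators*. An example is $\Theta=(1+r^{-2}|Z|^2)^{1/2}$, which satisfies $\Theta^2\le A_0+2$. We use the trace
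$$\tau(f)=r^{-2}\iint f\,dy\,dz=2\pi\omega\int\operatorname{tr}f(y,Z)\,dy\tag{2.3}$$
and its Schatten norms $\|\cdot\|_1$, $\|\cdot\|_2$. For $s=1$ we have $\tau=(2\pi h_*)^2\operatorname{Tr}$. Hence *the sharp remainder corresponds to an error $O(\hbar)$ in $\tau$.*

The following rules are immediate from the Moyal formula.

(a) For fixed symbols, $\tau(fg)$ does not depend on $s$. In general,
$$\partial_s(fg)=(\partial_sf)g+f\partial_sg-\tfrac{i\hbar}2(\partial_1f\,\partial_2g-\partial_2f\,\partial_1g).\tag{2.4}$$

(b) Translations in $y$ and simultaneous rotations of $y,z$ preserve products and norms. In particular, Bernstein's inequalities in $y$ hold in operator norm. Also $[Q_j,f]=\mp is\hbar\,\partial_{3-j}f$.

(c) Let $\chi\cdot f$ denote the operator with symbol $\chi(y)f(y,z)$. Since $e^{iky}\cdot f=e^{ikQ/2}fe^{ikQ/2}$, we have $\|\chi\cdot f\|\le C\|\hat\chi\|_{L^1}\|f\|$.

**Lemma 2.1.** *If $\hat g$ is supported in a rectangle centred at $0$ with half-sides $k_1,k_2$, then $\|g(x)\|\le C(1+\hbar k_1k_2)^{1/2}\|g\|_\infty$.*

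*Proof.* We have $[x_1,x_2]=i(1-s)\hbar$, and the case $s=1$ is trivial. Otherwise a linear change of variables reduces us to a Weyl operator $g^{\rm w}$ with Planck constant $1$, where $\hat g$ is supported in a disc of radius $\Lambda\asymp(1+\hbar k_1k_2)^{1/2}$.

Let $e_u$, $u\in\mathbb R^2$, be the Gaussian coherent states. Up to a factor of constant modulus and a rotation of $k$, the element $\langle g^{\rm w}e_{m+k/2},e_{m-k/2}\rangle$ is the Fourier transform of $g\,e^{-|\cdot-m|^2}$ at $k$. By Plancherel and Bernstein, for every $m$,
$$\int\langle k/\Lambda\rangle^6|\langle g^{\rm w}e_{m+k/2},e_{m-k/2}\rangle|^2dk\le C\|g\|_\infty^2.$$
Cut the plane into squares of side $\Lambda$. The block of this kernel belonging to two squares at distance $j\Lambda$ has Hilbert–Schmidt norm at most $C\Lambda\langle j\rangle^{-3}\|g\|_\infty$. Schur's test concludes the proof. ∎

### 2.2. Complex translation

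Let $l>3/2$ and $\bar\varepsilon\le\varepsilon\le\varepsilon_1$, where $\varepsilon_1$ is a small constant. Then $\varepsilon\ge\hbar^{2/3}$. Put
$$\nu=\nu(\varepsilon)=\varepsilon^{l-1}+\hbar^{1/2}\varepsilon^{l-2}.$$
Both $\nu$ and $\int_{\bar\varepsilon}^{\varepsilon_1}\nu(t)\,dt/t$ are small.

The function $\partial_\varepsilon V_\varepsilon$ is $O(\varepsilon^{l-1})$ and has frequencies $1\le\varepsilon|k|\le2$. By Lemma 2.1 and integration in $\varepsilon$, for $\max(\varepsilon,\hbar/\varepsilon)\le\rho\le1$,
$$\|\partial_\varepsilon V_\varepsilon(x)\|+\varepsilon\|\nabla^2V_\varepsilon(x)\|\le C\nu,\qquad\nu+\|\nabla V_\varepsilon(x)-\nabla V_\rho(x)\|\le C\rho^{l-1}.\tag{2.5}$$
Here we used $\hbar^{1/2}\varepsilon^{l-2}=(\hbar/\varepsilon)^{1/2}\varepsilon^{l-3/2}$.

Take $\rho=\max(\varepsilon,\hbar^{1/3})$ and apply the Calderón–Vaillancourt and Gårding inequalities to $\nabla V_\rho$. This shows that $\nabla V_\varepsilon(x)$ is bounded and $\partial_1V_\varepsilon(x)\ge(2c)^{-1}$. The function $V_\varepsilon$ is entire, and by Taylor's formula
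$$C^{-1}t\le-\operatorname{Im}V_\varepsilon(x_1-it,x_2)\le Ct,\qquad0\le t\le\varepsilon.\tag{2.6}$$
So for $|\zeta|\le C$ and $\eta=\operatorname{Im}\zeta>0$, the resolvent
$$R_{\varepsilon,t}=\bigl(A_0+V_\varepsilon(x_1-it,x_2)-\zeta\bigr)^{-1}$$
has norm at most $C(t+\eta)^{-1}$.

For $s=1$ operator norms of functions of $x$ are sup norms. In that case this whole subsection holds for every $l>1$, with $\nu=\varepsilon^{l-1}$.

**Lemma 2.2.** *Let $0\le t\le\varepsilon\le\rho\le\varepsilon_1$. Suppose that $\partial_1(W^*W)=W^*BW$ with $\|B\|\le C/\rho$. Then*
$$(t+\eta)\bigl(\|WR_{\varepsilon,t}\|_2^2+\|WR_{\varepsilon,t}^*\|_2^2\bigr)\le C(\rho+\eta)\|WR_{\rho,\rho}\|_2^2.\tag{2.7}$$

*Proof.* We may assume that the right side is finite. For $0\le t\le\rho$ put $R_t=R_{\max(\varepsilon,t),t}$ and $F(t)=\tau(W(\operatorname{Im}R_t)W^*)$. By (2.6),
$$F(t)\asymp(t+\eta)\|WR_t\|_2^2\asymp(t+\eta)\|WR_t^*\|_2^2 .$$
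We have $\partial_tR_t=-i\partial_1R_t-R_t\dot vR_t$, where $\dot v=0$ for $t<\varepsilon$ and $\|\dot v\|\le C\nu(t)$ for $t>\varepsilon$. Integration by parts gives
$$\tau(W\partial_1R_tW^*)=\tau(W\partial_1R_\rho W^*)-\tau\bigl(BW(R_t-R_\rho)W^*\bigr).$$
Since $R_t-R_\rho=R_t\,O(\rho)\,R_\rho$, this is bounded by $C\rho^{-1}F(\rho)+C(t\rho)^{-1/2}(F(t)F(\rho))^{1/2}$. Hence
$$|F'(t)|\le C\bigl(t^{-1}\nu(t)\mathbf 1_{t>\varepsilon}+(t\rho)^{-1/2}\bigr)\bigl(F(t)+F(\rho)\bigr).$$
Gronwall's inequality yields $F(t)\le CF(\rho)$. ∎

As a first application take $s=1$, $W=\langle x\rangle^{-4}$ and $\rho=\varepsilon_1$. With $R^0=(A_0+1)^{-1}$ we have $R_{\rho,\rho}=R^0+R^0O(\langle x\rangle)R_{\rho,\rho}$. Moreover $\|\langle x\rangle^{-3}T\|_2^2=C\omega\|T\|_{\rm HS}^2$ for fibre operators $T$, and this is bounded for $T=R^0$ and $T=[x_j,R^0]$. So the right side of (2.7) is bounded, and
$$\|\langle x\rangle^{-4}R_{\bar\varepsilon,0}\|_2^2+\|\langle x\rangle^{-4}R^*_{\bar\varepsilon,0}\|_2^2\le C/\eta\qquad(s=1).\tag{2.8}$$

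### 2.3. Estimates in cells

Again let $l>3/2$. Write $v=V_\varepsilon(x_1-i\varepsilon,x_2)$, $R=R_{\varepsilon,\varepsilon}$ and $\sigma=\varepsilon+\eta$. Let
$$\max(r,\varepsilon,\hbar/\varepsilon)\le\rho\le\varepsilon_1,\qquad\kappa=\rho^{l-1}.\tag{2.9}$$
To each $p\in\rho\mathbb Z^2$ attach
$$Y=(Q-p)/\rho,\qquad X=X_p=1+|Y|^2,\qquad E=\nabla V_\rho(p).$$
We write $B=O_k(a)$ if there is an $N$ such that, for all $j\in\mathbb Z$,
$$\|X^{j-N}B\Theta^{-k}X^{-j}\|+\|X^{j-N}\Theta^{-k}BX^{-j}\|\le C_ja,$$
uniformly in $p$ and the parameters. For $k\le2$, the product of $O_k(a)$ and $O_{-2}(a')$ in either order is $O_0(aa')$.

**Lemma 2.3.** *We have*
$$\nabla v=O_0(1),\quad\nabla^2v=O_0(\nu/\varepsilon),\quad\nabla v-E=O_1(\kappa),\quad v-V(p)=O_1(\rho),\quad R=O_{-2}(\langle p\rangle/\sigma).$$
*Symbols in a bounded subset of $\mathcal S(\mathbb R^4)$ are $O_0(\langle p\rangle^{-n})$ for every $n$.*

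*Proof.* Suppose that $\|(\hbar\rho^{-1}\partial)^\alpha B\|\le C_\alpha a$ for all $\alpha$. Commuting powers of $Y$ then shows that $B=O_0(a)$ with $N=0$. Since $\hbar/\rho\le\varepsilon$, by (2.5) and Bernstein this applies to
$$\nabla v,\quad\nabla^2v,\quad\nabla v-\nabla V_\rho(x),\quad v-V_\rho(x),\quad R,$$
with $a=1,\ \nu/\varepsilon,\ \kappa,\ \rho,\ 1/\sigma$ respectively.

By Taylor's formula, $\kappa^{-1}(\nabla V_\rho(x)-E)$ and $\rho^{-1}(V_\rho(x)-V_\rho(p))$ are sums of symmetrized products of $Y_j+Z_j/\rho$ with bounded functions of $x$ that are smooth at the scale $\rho\ge\hbar^{1/2}$. So they are $O_1(1)$.

Next let $u=Rf$. The equation $A_0u=f+(\zeta-v)u$ gives
$$\|\Theta^2X^ju\|\le C\bigl(\|X^jf\|+\langle p\rangle\|X^ju\|+\|\Theta X^{j+N}u\|\bigr).$$
The last norm is at most $\|\Theta^2X^ju\|^{1/2}\|X^{j+2N}u\|^{1/2}$, and its first factor can be absorbed. The same argument applies to $R^*$. The final assertion follows from $p=Q-\rho Y$. ∎

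Iterating these commutations shows that, for fixed values of the other parameters, multiplication by $R$ maps $\mathcal S(\mathbb R^4)$ to itself equicontinuously in $s$. All traces in Section 4 contain a Schwartz factor. This justifies cyclic permutations, integrations by parts and the use of (2.4) there.

For a fibre operator $T$ put $\|T\|_*=\omega^{1/2}\|T\Theta^{-2}\|_{\rm HS}$. Let $T_p$ denote a copy of $T$ rotated by an angle depending on $p$. Note that $\|\Theta^a\|_*\le C_a$ for $a<1$.

**Lemma 2.4.** *For large $N$,*
$$\sum_p\langle p\rangle^{-10}\bigl(\|X_p^{-N}T_pR\|_2^2+\|X_p^{-N}T_pR^*\|_2^2\bigr)\le C\sigma^{-1}\|T\|_*^2.\tag{2.10}$$
*If $\|X_p^NB_pX_p^N\|\le C_N$ for all $N$, and $M_p=O_0(\langle p\rangle^{-10})$, then*
$$\sum_p|\tau(T_p^*B_pT_p'\,RM_pR)|\le C\sigma^{-1}\|T\|_*\|T'\|_*.\tag{2.11}$$

*Proof.* The fibre operator $f_p=(A_0+V(p)-\zeta-i\rho)^{-1}$ is rotation invariant. The resolvent identity and Lemma 2.3, used with $\varepsilon=\rho$, give $R_{\rho,\rho}=f_p\,O_0(\langle p\rangle)$. Hence
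$$\|X^{-N}T_pR_{\rho,\rho}\|_2^2\le C\langle p\rangle^2\|X^{-1}T_pf_p\|_2^2\le C\langle p\rangle^2\rho^2\omega\|Tf_p\|_{\rm HS}^2.$$
For fixed $p_2$ the values $V(p)$ are $\rho/c$-separated, and $|V(p)|\le C\langle p\rangle$. Therefore
$$\sum_p\langle p\rangle^{-8}\rho^2(\rho+\eta)\,|\lambda+V(p)-\zeta-i\rho|^{-2}\le C\langle\lambda\rangle^{-2},\qquad\lambda\ge0.$$
Now (2.10) follows from Lemma 2.2 with $W=X^{-N}T_p$.

For (2.11), choose $N_1$ with $\|X^{-N_1}M_p\|\le C\langle p\rangle^{-10}$. The $p$-th term is at most
$$C\langle p\rangle^{-10}\|X^{-N-N_1}T'_pRX^{N_1}\|_2\,\|X^{-N}T_pR^*\|_2 .$$
Since $(\hbar\rho^{-1}\partial)^\alpha R=R\,O(1)$, we have $RX^{N_1}=\sum_{|\alpha|\le2N_1}Y^\alpha R\,O(1)$. So the first norm is at most $C\|X^{-N}T'_pR\|_2$. Apply Cauchy–Schwarz and (2.10). ∎

## 3. Tauberian theory and weak magnetic field

In this section $1<l<2$. Let $H=A_0+V_{\bar\varepsilon}(x)$; for $s=0$ this is $\mathcal A(y)$. Put $J=(-c_1,0)$, with a constant $c_1>c+3$ such that $\mathcal A(y)>-c_1$ for $|y|\le1$. Such a constant exists by Lemma 2.1. Let $\mathcal C$ be the polygonal path through $-c_1,\ -c_1+i,\ i,\ 0$.

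### 3.1. Reduction to the model operator

Let $s=1$. The vector $Z/r$ is a rotated magnetic gradient with Planck constant $h_*$, and $[Z_1/r,Z_2/r]=i\omega$ with $\omega\le1$. Also $\mu r\ge1$, and $(h_*\nabla)^jV_{\bar\varepsilon}$ is bounded for $j=1,2$. So interior elliptic estimates on discs of radius $h_*$ bound $(Z/r)^\alpha u$, $|\alpha|\le4$, locally in $L^2$ by $u$, $Hu$ and $H^2u$, with constant $C\langle x\rangle^2$.

**Proposition 3.1.** *Let $A'$ satisfy (1.3) with a bounded potential $V'$ in place of $V$. Assume that*
$$\eta_0:=\hbar+|\log\hbar|\sup_{B(0,1)}|V'-V_{\bar\varepsilon}|\le1 .$$
*Then $|\tau(\psi\mathbf 1_{(-\infty,0]}(A'))-\tau(\psi\mathbf 1_J(H))|\le C\eta_0$, where $\tau=(2\pi h_*)^2\operatorname{Tr}$.*

*Proof.* Take real $\chi,\chi_1,\chi_2\in C_0^\infty(B(0,1))$ such that each function in the list $\psi,\chi,\chi_1,\chi_2$ equals $1$ near the support of the preceding one. Put
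$$K_i=\sum_{|\alpha|\le3}\partial^\alpha\chi_i(x)(-Z)^\alpha/\alpha!.$$
The commutator $[Z_j,K_i]$ telescopes to $\hbar$ times a sum of terms $\nabla^4\chi_i\,Z^\alpha$ with $|\alpha|=3$. We have $\mu^2r^4\le1$, and $\hbar^j\nabla^jV_{\bar\varepsilon}=O(\hbar)$ for $j\ge1$. Therefore $[H,K_i]$ is a polynomial of degree at most $4$ in $Z/r$, with coefficients $O(\hbar)$ supported in $\operatorname{supp}\nabla\chi_i$.

Let $S=(H-\zeta)^{-1}$, $S'=(A'-\zeta)^{-1}$, $U=V'-V_{\bar\varepsilon}$, and
$$D_i(\zeta)=([H,K_i]+UK_i)S\chi.$$
Functions in the range of $S\chi$ solve $Hu=\zeta u$ near $\operatorname{supp}\nabla\chi_i$. By the elliptic estimates and (2.8),
$$\|K_iS\chi\|_2\le C\eta^{-1/2},\qquad\|D_i\|_2\le C\eta_0\eta^{-1/2},$$
and the same holds at $\bar\zeta$.

By (1.3), $S'\chi=K_iS\chi-S'D_i$. Use this identity for $i=1$, and its adjoint at $\bar\zeta$ for $i=2$. Since $K_2=1$ near $\operatorname{supp}\chi_1$ and $\chi S[H,K_1]S\chi=0$, we get
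$$\chi(S'-S)\chi=-\chi SUK_1S\chi+D_2(\bar\zeta)^*S'D_1(\zeta).$$
Consequently
$$\|\chi(S'-S)\chi\|_1\le C\eta_0|\log\hbar|^{-1}\eta^{-1}+C\eta_0^2\eta^{-2}.\tag{3.1}$$

Put $\tilde\zeta=\operatorname{Re}\zeta+i\max(\eta,\eta_0)$ and $\vartheta(\lambda)=\pi^{-1}\operatorname{Im}\int_{\mathcal C}(\lambda-\tilde\zeta)^{-1}d\zeta$. By (3.1),
$$\|\chi(\vartheta(A')-\vartheta(H))\chi\|_1\le C\eta_0.$$
Direct integration shows that $\vartheta$ differs from both $\mathbf 1_J$ and $\mathbf 1_{\bar J}$ by at most
$$C\eta_0\sum_{a\in\partial J}\operatorname{Im}(\lambda-a-i\eta_0)^{-1}.$$
By (2.8) and (3.1), this function of $H$ or of $A'$, multiplied by $\chi$ on both sides, has trace $O(\eta_0)$. ∎

For $s=0,1$ put $\Psi=\tilde\psi\cdot\psi(x)$ and $\mathsf N_s=\tau(\Psi\mathbf 1_J(H))$. The symbol of $\Psi$ lies in $C_0^\infty(\mathbb R^4)$.

**Corollary 3.2.** *If $\mu\ge h^{-1/7}$, then $(2\pi h_*)^2\mathsf R=|\mathsf N_1-\mathsf N_0|+O(\hbar)$.*

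*Proof.* By (2.3), $\mathsf N_0=(2\pi h_*)^2\mathcal N$. Proposition 3.1 applies to $A$ with $\eta_0=O(\hbar)$. It remains to replace $\psi$ by $\Psi$ for $s=1$.

The symbol of $\psi-\Psi$ vanishes for small $|z|$ and has compact support in $y+z$. With $w=\langle x\rangle^{-8}$, the standard $\hbar$-calculus gives
$$\psi-\Psi=w|Z|^4O(1)|Z|^4w+\hbar\,w\,O(1)\,w .$$
By the elliptic estimates and (2.8) at $\zeta=i$, its trace against $\mathbf 1_J(H)$ is $O(r^8+\hbar)=O(\hbar)$. ∎

### 3.2. Weak magnetic field

We quote [1, Theorem 2.9(i) and (5.48)]. Let $\mu\le(h|\log h|)^{-1/3}$, and let $V\in C^l$ satisfy $|\nabla V|\ge c^{-1}$ in $B(0,1)$. Let $\tilde e$ be the spectral kernel of the operator $\tilde A$ whose potential is mollified at the scale $C\mu h|\log h|$. Then
$$\Bigl|\int\tilde e(x,x,0)\psi\,dx-\mathcal N^{\rm MW}\Bigr|\le C\mu^{-1}h^{-1}+Ch^{-2}(\mu h|\log h|)^l.$$

If $l>\varphi$, then $(l-1)/(l+1)>\varphi^{-3}$. So $(\mu h)^l|\log h|^{l+1}=O(\hbar)$ for $\mu\le h^{-\varphi^{-3}}$. Applying Proposition 3.1 to both $A$ and $\tilde A$, we obtain

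**Theorem 3.3.** *Let (1.2) and (1.3) hold with $l>\varphi$, and let $1\le\mu\le h^{-\varphi^{-3}}$. Then*
$$\Bigl|\int e(x,x,0)\psi\,dx-\mathcal N^{\rm MW}\Bigr|\le C\mu^{-1}h^{-1}.$$

No other result of [1] is used in this paper.

## 4. Strong magnetic field: calculations

Now let $l>3/2$, $\mu\ge h^{-1/7}$ and $\rho=\max(r,\varepsilon,\hbar/\varepsilon)$. In expressions attached to a point $p$ we rotate the axes so that $E=(E_1,0)$. Then $\partial_2v=O_1(\kappa)$. Formula (2.4) is unaffected by the rotation.

### 4.1. Traces against oscillating functions

A *test operator* at $p$ is an operator $B=\chi\cdot g(x)$ such that

- $\chi(p+\rho\,\cdot)$ lies in a fixed bounded subset of $\mathcal S(\mathbb R^2)$;
- $\|g(x)\|\le C$, and $\hat g$ is supported in $1\le\varepsilon|k|\le2$.

On symbols, multiplication by $Y_j$ acts as $\rho^{-1}(y_j-p_j\pm\frac{is\hbar}2\partial_{3-j})$. So rule (c) gives $\|X^NBX^N\|\le C_N$. By rule (b) we can also write
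$$g=\varepsilon(\partial_1g^1+\partial_2g^2)\tag{4.1}$$
with $g^1,g^2$ of the same kind as $g$.

A *word of length* $j\in\{1,2\}$ is a product $\gamma=RF_0R\cdots F_jR$ with the following factors $F_i$, in any order: a symbol from a bounded subset of $\mathcal S(\mathbb R^4)$, the operator $\partial_2v$, and, if $j=2$, the operator $\partial_1v$.

Pair each factor other than the Schwartz one with the adjacent $R$ on the side facing the Schwartz factor. Lemma 2.3 then gives
$$\gamma=RMR,\qquad M=O_0(\langle p\rangle^{-10}\kappa\sigma^{-j}).\tag{4.2}$$

**Proposition 4.1.** *For test operators $B_p$ and words $\gamma_p$ of length $j$,*
$$\sum_p|\tau(B_p\gamma_p)|\le CG\sigma^{-j-1},$$
*where $G=G(\varepsilon)$ may be taken as follows:*

(i) *$G=\kappa$ in all cases;*

(ii) *$G=\kappa(\varepsilon/h_*)^{1-\delta}$ if $\varepsilon\le h_*$, for any fixed $\delta\in(0,1)$;*

(iii) *$G=(\kappa^2+\kappa\theta+\nu)|\log\hbar|$, with $\theta=(\varepsilon/r)^{1/2}+h/\varepsilon$, if $\mu h\le1$ and $h\le\varepsilon\le r$.*

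*Proof.* (i) This is (2.11) with $T=T'=1$.

(ii) We have $\chi\cdot\partial_kg=\pm i\hbar^{-1}[Z_{3-k},\chi\cdot g]$. By (4.1) the bound
$$\|\Theta^{-a}X^NBX^N\Theta^{-a}\|\le C(\varepsilon/h_*)^a$$
holds for $a=1$, and by interpolation for $0\le a\le1$. Apply (2.11) with $T=T'=\Theta^{1-\delta}$.

(iii) Here $\rho=r=\mu^{-1}$. The operator $P=\mu(Z_2,-Z_1)$ satisfies $[P_1,P_2]=i\omega$ and $[P_k,g(x)]=-ih\partial_kg$. Since $\theta^3\ge(\varepsilon/r)(h/\varepsilon)=\omega$, we have $\theta\ge\max(\omega,h/\varepsilon)$.

*Step 1: two approximate symmetries.* Put
$$L=ih^{-1}[A_0+E\cdot Z,\ \cdot\ ],\qquad\tilde P=2P_2-rE_1.$$
For functions of $x$,
$$Lg=2P_1\partial_1g+\tilde P\partial_2g+ih\Delta g=2(\partial_1g)P_1+(\partial_2g)\tilde P-ih\Delta g.\tag{4.3}$$
By Lemma 2.3, and since $h\le\varepsilon$ and $\nu\le C\kappa$, it follows that
$$L(A_0+v)=L(v-E\cdot x)=O_2(\kappa),\qquad L\nabla v=O_1(\nu/\varepsilon).$$
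Also $rL$ is uniformly continuous as a linear map of $\mathcal S(\mathbb R^4)$. Apply the Leibniz rule, and pair the factors as in (4.2). We find that both $L\gamma$ and $\partial_2\gamma$ have the form $RM'R$, where
$$M'=O_0\bigl(\langle p\rangle^{-10}\sigma^{-j}(\kappa^2/\varepsilon+\kappa/r+\nu/\varepsilon)\bigr).\tag{4.4}$$

*Step 2: angular estimates.* Put $m_t=(P_1+it)^{-1}$ for $t\ge\theta$. For a test operator $B=\chi\cdot g$ we have
$$m_tB=(B+ih\,m_t\,\chi\cdot\partial_1g)\,m_t,\qquad m_t\tilde P=(\tilde P-2i\omega m_t)\,m_t.$$
Hence each of $m_t^2B$, $m_t^2\tilde PB$ and $m_t\tilde Pm_tB$ can be written as $m_tSm_t$.

Since $[P_2,B]=O(h/\varepsilon)$ and $[P_2,m_t]=i\omega m_t^2$, the operator $X^NSX^N$ becomes uniformly bounded after multiplication by $\langle P_2\rangle^{-1}$ on either side. By interpolation, so is $\langle P_2\rangle^{-1/2}X^NSX^N\langle P_2\rangle^{-1/2}$. Thus (2.11) applies with
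$$T=\langle P_2\rangle^{1/2}m_t^*,\qquad T'=\langle P_2\rangle^{1/2}m_t.$$

In the spectral representation of $P_2$, the kernels of $m_t$ and $m_t^*$ are bounded by $\omega^{-1}e^{-t|\xi-\xi'|/\omega}$. As $t\ge\omega$, this gives
$$\omega\|T\langle P_2\rangle^{-2}\|_{\rm HS}^2\le C/t,\qquad\|T\langle P_2\rangle^{-1/2}\|\le C/t,$$
and likewise for $T'$. Therefore $\|T\|_*\|T'\|_*\le C/(t\langle t\rangle)$.

Let $m=m_\theta=i\int_\theta^\infty m_t^2\,dt$. For $\gamma'=R\,O_0(\langle p\rangle^{-10})R$ we conclude that
$$\sum_p\bigl(|\tau(mB\gamma')|+|\tau(m\tilde PB\gamma')|+\theta|\tau(m\tilde PmB\gamma')|\bigr)\le C\sigma^{-1}|\log\hbar|.\tag{4.5}$$

*Step 3: integration by parts.* By (4.1) it suffices to treat the operators $\varepsilon\,\chi\cdot\partial_kg$, $k=1,2$. Let $B=\chi\cdot g$. From (4.3) and $Lm=-\mu\,m\tilde Pm$ we obtain the identities
$$\chi\cdot\partial_2g=\partial_2B-(\partial_2\chi)\cdot g,$$
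$$2\,\chi\cdot\partial_1g=m\,\chi\cdot(2i\theta\,\partial_1g-ih\Delta g)-m\tilde P\,\chi\cdot\partial_2g+\mu\,m\tilde PmB+L(mB).$$
Insert the first into the second. Under the trace, move $\partial_2$ and $L$ onto $\gamma$. By (2.11), (4.2), (4.4) and (4.5), the sum over $p$ is at most
$$C\varepsilon\sigma^{-j-1}|\log\hbar|\Bigl(\kappa\Bigl(\frac\theta\varepsilon+\frac h{\varepsilon^2}+\frac1r+\frac1{r\theta}\Bigr)+\frac{\kappa^2+\nu}\varepsilon\Bigr).$$
Since $\varepsilon/r\le\theta^2$ and $h/\varepsilon\le\theta\le2$, this proves (iii). ∎

### 4.2. Comparison of $s=1$ with $s=0$

**Proposition 4.2.** *With any choice of $G$ from Proposition 4.1,*
$$|\mathsf N_1-\mathsf N_0|\le C\hbar\Bigl(1+\int_{\bar\varepsilon}^{\varepsilon_1}\varepsilon^{l-2}G(\varepsilon)\frac{d\varepsilon}\varepsilon\Bigr).$$

*Proof.* Let $\Psi_\varepsilon=\Phi(\varepsilon D_y)\Psi$. Write $[\,\cdot\,]_0^1$ for the difference of the values at $s=1$ and $s=0$. Put
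$$I(\varepsilon,\zeta)=[\tau(\Psi_\varepsilon R_{\varepsilon,0})]_0^1.$$
The ends of $J$ carry no spectral mass. For $s=1$ this follows from (2.8), and for $s=0$ from the strict monotonicity of $\lambda_n$ in $y_1$. Since $\|\Psi-\Psi_{\bar\varepsilon}\|_1=O(\hbar^\infty)$,
$$\mathsf N_1-\mathsf N_0=\frac1\pi\operatorname{Im}\int_{\mathcal C}I(\bar\varepsilon,\zeta)\,d\zeta+O(\hbar^\infty).\tag{4.6}$$

Traces are invariant under a simultaneous real translation of all factors in $y_1$. By (2.6) and analyticity they are also invariant under the translation by $-i\varepsilon$. Hence
$$\varepsilon\partial_\varepsilon I=[\tau(\Psi''R)]_0^1-[\tau(b\Gamma)]_0^1,\qquad\Gamma=R\Psi'R,$$
where $\Psi'$, $\Psi''$, $b$ are the translates of $\Psi_\varepsilon$, $\varepsilon\partial_\varepsilon\Psi_\varepsilon$, $\varepsilon\partial_\varepsilon V_\varepsilon$. The symbols $\Psi'$ and $\varepsilon^{-3}\Psi''$ are bounded in $\mathcal S$, and $\|b\|_\infty\le C\varepsilon^l$.

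By (2.4),
$$\partial_sR=-\tfrac{i\hbar}2\bigl(R\,\partial_1v\,R\,\partial_2v\,R-R\,\partial_2v\,R\,\partial_1v\,R\bigr).\tag{4.7}$$
Using the term $p=0$ of (2.10) with $\rho=\varepsilon_1$, we get $[\tau(\Psi''R)]_0^1=O(\hbar\varepsilon)$ and $I(\varepsilon_1,\zeta)=O(\hbar)$. We claim that
$$\bigl|[\tau(b\Gamma)]_0^1\bigr|\le C\hbar\varepsilon^{l-1}(G\sigma^{-2}+\sigma^{-1}).\tag{4.8}$$
Integration of (4.8) over $\mathcal C$ gives $C\hbar(\varepsilon^{l-2}G+\varepsilon^{l-1}|\log\varepsilon|)$, so the claim implies the proposition.

To prove it, split $b=b'+b''$ in the axes attached to $p$, with $b'=\Phi(0,\hbar\varepsilon^{-1}D_2)b$. Lemma 2.1 gives $\|b'(x)\|\le C\varepsilon^l$. The dyadic piece of $\partial_2^{-1}b''$ with $|k_2|\asymp2^i\varepsilon/\hbar$ has operator norm at most $C2^{-i/2}\hbar\varepsilon^{l-1}$, again by Lemma 2.1. By rule (b), the functions $g_n=\partial_2^{-n-1}b''$ therefore satisfy
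$$\|g_n(x)\|\le\varepsilon^l(C_0\hbar/\varepsilon)^{n+1}$$
with a constant $C_0\ge1$.

Choose $\chi\in\mathcal S$ with $\int\chi=1$ and $\hat\chi$ supported in $|k|\le1/(4C_0)$. By Poisson summation the functions $\chi_p=\chi((y-p)/\rho)$ sum to $1$. Telescoping gives
$$\chi_p\cdot b''=\partial_2\sum_{n\ge0}\bigl((-\partial_2)^n\chi_p\bigr)\cdot g_n .$$
Since $\hbar/\varepsilon\le\rho$, the $n$-th term equals $2^{-n}\hbar\varepsilon^{l-1}B_{p,n}$ with a test operator $B_{p,n}$. Also $\chi_p\cdot b'=\varepsilon^lB_p$ with a test operator $B_p$. None of these symbols depends on $s$. By rule (a),
$$[\tau(b\Gamma)]_0^1=\varepsilon^l\sum_p\int_0^1\tau(B_p\,\partial_s\Gamma)\,ds-\hbar\varepsilon^{l-1}\sum_{p,n}2^{-n}[\tau(B_{p,n}\,\partial_2\Gamma)]_0^1.$$

By (2.4) and (4.7), $\hbar^{-1}\partial_s\Gamma$ is a linear combination of words of length $2$ and of terms $R\,\partial v\,R\,\partial\Psi'R$ and $R\,\partial\Psi'R\,\partial v\,R$. Similarly, $\partial_2\Gamma$ consists of two words of length $1$ and the term $R\,\partial_2\Psi'R$.

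Apply Proposition 4.1 to the words and (2.11) to the other terms. The result is
$$C\hbar\varepsilon^l(G\sigma^{-3}+\sigma^{-2})+C\hbar\varepsilon^{l-1}(G\sigma^{-2}+\sigma^{-1}).$$
As $\varepsilon\le\sigma$, this proves (4.8). ∎

## 5. Main theorems

### 5.1. Sharp remainder estimate

**Theorem 5.1.** *Let $\beta\ge\varphi^{-3}$ and $l(\beta)<l<2$. Let (1.2) and (1.3) hold. Then for all small $h$ and all $\mu\ge h^{-\beta}$,*
$$\Bigl|\int e(x,x,0)\psi(x)\,dx-\mathcal N\Bigr|\le C(\mu^{-1}h^{-1}+1).$$
*The constant depends only on $c,l,\beta,\psi,\tilde\psi,\Phi$.*

*Proof.* By Corollary 3.2 it suffices to show that the integral in Proposition 4.2 is bounded. For $\varepsilon\ge r$ we have $\rho=\varepsilon$. Then $\varepsilon^{l-2}\kappa=\varepsilon^{2l-3}$, which is integrable with respect to $d\varepsilon/\varepsilon$. It remains to consider $\bar\varepsilon\le\varepsilon\le r$, where any bound by a positive power of $\hbar$ is enough.

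(a) Let $\mu\ge h^{-\beta'}$ with $\beta'=\max(\beta,\varphi^{-1})$. For $\varepsilon\ge h_*$ we have $\rho=r$ and use Proposition 4.1(i). For $\varepsilon\le h_*$ we have $\rho=\hbar/\varepsilon$ and use (ii). In both cases
$$\varepsilon^{l-2}G\le\hbar^{l-1-\delta}/h_*.$$
If $\mu h\ge1$, then $\hbar^{l-1}/h_*=\hbar^{l-3/2}$. If $\mu h\le1$, then $\hbar\ge h^2$ and
$$\hbar^{l-1}/h_*=h^{l-2}\mu^{1-l}\le h^{(1+\beta')l-2-\beta'}.$$
Both exponents are positive, so it suffices to take $\delta$ small.

(b) Let $h^{-\varphi^{-3}}\le\mu\le h^{-\varphi^{-1}}$ and $l>\varphi$. Then $\hbar\ge h^\varphi$, so $\bar\varepsilon\ge h$. Also $r\le\hbar^{1/(2\varphi^2)}$, because $\varphi^3+1=2\varphi^2$. By Proposition 4.1(iii),
$$\frac{\varepsilon^{l-2}G}{|\log\hbar|}=\varepsilon^{l-2}r^{2l-2}+\Bigl(\frac h\varepsilon\Bigr)^{2-l}\frac{\hbar^{l-1}}\varepsilon+\hbar^{1/2}\varepsilon^{2l-4}+(\varepsilon r)^{l-3/2}+\varepsilon^{2l-3}.$$
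The last two terms are at most $r^{2l-3}$. Up to logarithms, the first three are bounded by the powers of $\hbar$ with exponents
$$1-\frac2l+\frac{l-1}{\varphi^2},\qquad l-1-\frac1l,\qquad\frac52-\frac4l.$$
All three increase with $l$. At $l=\varphi$ the first two vanish and the third is positive. ∎

**Remark 5.2.** By Lemma 2.1 and Taylor's formula, $V_{\bar\varepsilon}(y+Z)-V(y)-\nabla V(y)\cdot Z$ lies between $\pm Cr^l\Theta^2$. Completing the square and using the minimax principle, we get
$$\lambda_n(y)=2n\mu h+V(y)+O(r^l)\qquad\text{for }n\mu h\le C.$$
So (1.6) is a magnetic Weyl expression with a corrected potential. To first order of perturbation theory, this potential is the average of $V_{\bar\varepsilon}$ against the Wigner function of the $n$-th Hermite function. That average takes the place of the circular mean in [1].

### 5.2. Necessity of the smoothness assumption

**Theorem 5.3.** *Let $\mu=h^{-\beta}$ with $\beta\ge\varphi^{-1}$, and let $1<l<l(\beta)$. Let $\psi\ge0$ and $\psi(0)>0$. Then there are $c,\delta'>0$ such that, for every small $h$, some potential satisfying (1.2) and $V_{\bar\varepsilon}=V$ gives*
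$$\mathsf R\ge h^{-\delta'}(\mu^{-1}h^{-1}+1)$$
*for every $A$ satisfying (1.3).*

*Proof.* Note that $r=o(\omega)$ and $\bar\varepsilon=o(h_*)$.

*Step 1: an oscillating profile.* The fibre operator $\mathcal K=A_0+Z_1$ has eigenvalues $e_n=2n\mu h-(2\mu)^{-2}$. Its normalized eigenfunctions $\upsilon_n(z)$ are real translated Hermite functions. Put
$$\bar\psi(t)=\int\psi(t,y_2)\,dy_2,\qquad F(t)=\omega\sum_n\bar\psi(-e_n)\,\upsilon_n(t+e_n)^2.$$
For the indices that occur, $\|z\upsilon_n\|\le Cr$ and $\|\upsilon_n^{(j)}\|\le C_jh_*^{-j}$. Hence $\|F^{(j)}\|_{L^1}\le C_jh_*^{-j}$.

We also have $\|(\upsilon_n^2)'\|_{L^1}\ge C^{-1}((n+1)/\hbar)^{1/2}$. By scaling it is enough to check this for the standard Hermite function $f$ with large index $n$. Since $\int t^2f^2=n+\frac12$, at least a quarter of its mass lies in $t^2\le\frac23(2n+1)$. By Sturm's theorem this region is covered by nodal intervals $I$ of length $O(n^{-1/2})$. On each of them the variation of $f^2$ is at least $|I|^{-1}\int_If^2$.

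Outside $|z|<\mu h$ the $L^1$ norm of $(\upsilon_n^2)'$ is $O(r/(\omega h_*))=o(1/h_*)$. The intervals $|t+e_n|<\mu h$ are disjoint, so $\|F'\|_{L^1}\ge C^{-1}h_*^{-1}$. By interpolation, $\|F'''\|_{L^1}\ge C^{-1}h_*^{-3}$.

Mollify $-\operatorname{sign}F'''$ at a small constant multiple of the scale $h_*$. We obtain a real, uniformly bounded function $q$ with frequencies $O(1/h_*)$ such that
$$\int q'''F\,dt\ge C^{-1}h_*^{-3}.\tag{5.1}$$

*Step 2: the potentials.* Let $\delta>0$ be a small constant, and put
$$k=\delta/r,\qquad d=\hbar k=\delta h_*,\qquad u=\min(r^l,h_*),\qquad\mathcal E=uh_*^{l-1}.$$
For $0\le t_1,t_2\le1$ consider
$$V=x_1+t_1U_1+t_2U_2,\qquad U_1=u\cos kx_2,\qquad U_2=h_*^l\,q(x_1)\cos kx_2.$$
These potentials satisfy (1.2) uniformly, and $V_{\bar\varepsilon}=V$.

If $\beta\ge1$, then $\mathcal E/\hbar=\hbar^{l-3/2}$. If $\beta\le1$, then $\mathcal E/\hbar=h^{\max(\beta l,1)+l-2-\beta}$. In both cases this is a negative power of $h$. By Corollary 3.2 it suffices to find $t_1,t_2$ with $|\mathsf N_1-\mathsf N_0|\ge C^{-1}\mathcal E$.

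For every $s$ we have $U_2=\frac12h_*^l\sum_\pm e^{\pm ikx_2/2}q(x_1)e^{\pm ikx_2/2}$. Hence $\|U_1\|\le u$ and $\|U_2\|\le Ch_*^l$, and (2.6) holds for $0\le t\le h_*$.

As in (4.6), replace $\Psi$ by $\Psi_{h_*}$ and translate all factors by $-ih_*$ in $y_1$, keeping the notation. Up to $O(\hbar^\infty)$, the difference $\mathsf N_1-\mathsf N_0$ equals
$$\Delta(t_1,t_2)=\frac1\pi\operatorname{Im}\int_{\mathcal C}[\tau(\Psi R)]_0^1\,d\zeta .$$

Let $\sigma=h_*+\eta$ and $w=(1+|Q|^2)^{-4}$. At $t_1=t_2=0$ the resolvent is $S=(\mathcal K+Q_1-ih_*-\zeta)^{-1}$, and
$$\|w\Theta^{1/2}S\|_2^2\le C\omega\sum_n\langle e_n\rangle^{1/2}\int\frac{\langle t\rangle^{-8}\,dt}{|t+e_n-\zeta-ih_*|^2}\le C/\sigma.\tag{5.2}$$
The same holds for $S^*$. By the resolvent identity, $\|wR\|_2^2+\|Rw\|_2^2\le C/\sigma$ for all $t_1,t_2$. So for $i,j\ge1$,
$$|\partial_{t_1}^i\partial_{t_2}^j\Delta|\le C_{ij}\,u^ih_*^{lj+1-i-j}\le C_{ij}\mathcal E.$$

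We shall prove that $|\partial_{t_1}\partial_{t_2}\Delta(0,0)|\ge C^{-1}\mathcal E$. For a small constant $t$, the second difference
$$\Delta(t,t)-\Delta(t,0)-\Delta(0,t)+\Delta(0,0)$$
is then of order $\mathcal E$. Hence one of these four potentials proves the theorem.

*Step 3: the mixed derivative.* At the origin,
$$\partial_{t_1}\partial_{t_2}\tau(\Psi R)=\tau\bigl(U_2(S\Psi SU_1S+SU_1S\Psi S)\bigr).$$
We make three replacements.

1. Replace $\Psi$ by $\psi(Q)$, mollified and translated in the same way. The difference is $r\,w\Theta^{1/2}O(1)\Theta^{1/2}w$.
2. Commute $\psi(Q)$ to the left until it meets $U_2$. Each commutator gains a factor $O(\hbar/h_*)=O(r)$ and retains the decay in $Q$.
3. Replace $U_2\psi(Q)$ by $\psi\cdot U_2$. The difference gains the same factor.

By (5.2) the total error after integration over $\mathcal C$ is $O(r\mathcal E)$. What remains is $\partial_\zeta\,\tau((\psi\cdot U_2)SU_1S)$, so only the ends $\zeta=0$ and $\zeta=-c_1$ matter.

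At these points split $S=S'+S''$, where $S'$ is the spectral part with $|\mathcal K+Q_1-\zeta|\le\mu h/2$. As in (5.2), $\|wS''\|_2^2\le C/\omega$. The operator $U_1$ shifts $Q_1$ by $\pm sd$, and $d<\mu h$. Hence $S'U_1S'$ is diagonal in the basis $\upsilon_n$. The off-diagonal part of $U_1$ therefore contributes
$$O\bigl(uh_*^l(h_*\omega)^{-1/2}\bigr)=O(r^{1/2}\mathcal E).$$

Before the complex translation, the diagonal entries of $U_1$ and $U_2$ have symbols $u\ell_n\cos ky_2$ and $h_*^lq_n(y_1)\cos ky_2$, where
$$\ell_n=\int\upsilon_n(z+\tfrac d2)\upsilon_n(z-\tfrac d2)\,dz,\qquad q_n(t)=\int q(t+z)\,\upsilon_n(z+\tfrac d2)\upsilon_n(z-\tfrac d2)\,dz.$$
The $n$-th diagonal entry of $SU_1S$ has symbol
$$u\ell_n\cos ky_2\prod_\pm\bigl(y_1+e_n\pm\tfrac{sd}2-\zeta-ih_*\bigr)^{-1}.$$

Integrate in $y_2$, using $k\to\infty$. Then shift the $y_1$-contour back and take the imaginary part by the Sokhotski formula. The end $\zeta=-c_1$ contributes a negligible amount, because its poles lie away from $\operatorname{supp}\bar\psi$. The end $\zeta=0$ gives
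$$\pi\omega uh_*^l\sum_n\ell_n\bar\psi(-e_n)\,\frac{q_n(-e_n+\frac{sd}2)-q_n(-e_n-\frac{sd}2)}{sd}+o(\mathcal E).$$
For $s=0$ the quotient means $q_n'(-e_n)$.

The quotients for $s=1$ and $s=0$ differ by $\frac{d^2}{24}q_n'''(-e_n)+O(d^4h_*^{-5})$. Also $\upsilon_n(\cdot+\frac d2)\upsilon_n(\cdot-\frac d2)=\upsilon_n^2+O(\delta)$ in $L^1$. Therefore
$$\partial_{t_1}\partial_{t_2}\Delta(0,0)=\frac{\pi\delta^2}{24}\,\mathcal E\Bigl(h_*^3\int q'''F\,dt+O(\delta)\Bigr)+o(\mathcal E).$$
By (5.1), this is at least $C^{-1}\mathcal E$ when $\delta$ is fixed small enough and $h\to0$. ∎

### 5.3. Open problems

**Problem 5.4.** Decide whether Theorem 5.1 holds for $l=l(\beta)$. Find the optimal exponent for each single $\beta<\varphi^{-1}$.

**Problem 5.5.** Extend Theorem 5.1 to a variable metric and magnetic field. The $y$-gradient of the operator-valued symbol is then no longer close to a scalar, so the small factor $\kappa$ in (4.2) is lost.
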